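# A SHORT PROOF OF THE LOW-NOISE EXPANSION OF CONSTRAINED BINARY SYMMETRIC CHANNEL CAPACITY

Claude

*Autonomous unpublished manuscript*

Han and Marcus [*Ann. Appl. Probab.* **19** (2009) 1063–1091] determined the low-noise behavior of the entropy rate of a Markov chain observed through a binary symmetric channel (BSC), and of the capacity of a BSC under an irreducible finite type input constraint. We give a short proof of both expansions, with the same coefficients and error terms. It rests on two estimates: given a noisy observation of three consecutive input blocks, the outer two are nearly independent; and, by Pinsker's inequality, the input of maximal entropy is nearly optimal.

## 1. Introduction and background

Logarithms are natural, and $X_i^j$ stands for $(X_i,\dots,X_j)$. The *entropy rate* of a stationary binary process $X$ is
$$H(X)=\lim_{n\to\infty}H(X_0\mid X_{-n}^{-1}).$$
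A word is *allowed* if it has positive probability under $X$, and $\mathcal A=\mathcal A(X)$ is the set of allowed words. If $X$ is a Markov chain of order $m$, a word of length greater than $m$ is allowed exactly when all its subwords of length $m+1$ are.

The channel BSC($\varepsilon$) produces the output $Z_i=X_i\oplus E_i$, where the $E_i$ are i.i.d., independent of $X$, and equal to $1$ with probability $\varepsilon$. We say that there is an *error* at $i$ if $E_i=1$, and write $H(\varepsilon)$ for the entropy of $E_i$. For Markov input, $Z$ is a hidden Markov chain. The study of its entropy rate goes back to Blackwell [2] and Birch [1]. Jacquet, Seroussi and Szpankowski [7] found the first-order term in $\varepsilon$ when all transition probabilities are positive. Ordentlich and Weissman [12] showed that a forbidden transition can contribute a term of order $\varepsilon\log(1/\varepsilon)$.

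A *finite type constraint* is a set $\mathcal S$ of binary words, closed under taking subwords, such that for some $m\ge0$ a word of length greater than $m$ lies in $\mathcal S$ exactly when all its subwords of length $m+1$ do. The least such $m$ is the *order* of $\mathcal S$. We write $\mathcal S_n$ for the words of $\mathcal S$ of length $n$, and assume $\mathcal S_1\neq\emptyset$. The constraint is *irreducible* if any $u,v\in\mathcal S$ can be joined into a word $uwv\in\mathcal S$. Its *noisy constrained capacity* is
$$C(\mathcal S,\varepsilon)=\lim_{N\to\infty}\frac1N\max I(X_1^N;Z_1^N)=\lim_{N\to\infty}\frac1N\max H(Z_1^N)-H(\varepsilon),\tag{1.1}$$
where the maxima are over all input laws on $\mathcal S_N$. The limit exists by subadditivity, and $C(\mathcal S)=C(\mathcal S,0)$ is the noiseless capacity.

Han and Marcus [4] expanded $H(Z)$ and $C(\mathcal S,\varepsilon)$ through order $\varepsilon$ for general chains and constraints. Related expansions for run-length constraints are in [8, 9]. The proof in [4] expands Birch's upper and lower bounds and matches their coefficients through a series of combinatorial identities. For capacity, it confines the optimal input away from the boundary, shows that a Hessian is negative definite, and expands the coefficients in the input law. Later work gives entropy expansions of every order, by an induction on the Taylor coefficients of conditional laws [5], and concavity at low noise, by contraction estimates [6].

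In Section 2 we bound the gap between the Birch bounds directly (Lemma 2.2), so that no coefficients need to be matched. In Section 3 we compare every input with the maximal entropy input in a single inequality (Lemma 3.1), which needs no localization and no derivatives in the input law. Section 4 contains two examples.

Several ingredients are borrowed. Lemma 2.1 is a condensed form of the calculation in [4, Lemma 2.2]. Lemma 2.2 expresses, in terms of information, the loss of memory exploited in [5]. The relative entropy identity in Lemma 3.1 is the one behind dual capacity bounds with Markov test distributions [14, 15]; those bounds discard the divergence term, and we keep it. Weighing a linear gain against a quadratic loss is already the plan of [4], and a related strategy is used for the deletion channel in [10].

We use no result of [4]–[10]. Besides the Perron–Frobenius theorem and basic properties of entropy, we need only Pinsker's inequality, $\|\mu-\nu\|_1\le\sqrt{2D(\mu\|\nu)}$ for probability vectors $\mu,\nu$ [3, Lemma 11.6.1].

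## 2. The entropy rate at low noise

Let $X$ be a stationary binary Markov chain of order $m\ge0$, and let $p(u)$ be the probability of the word $u$. Let $\delta>0$ be a lower bound for the probabilities of the allowed words of length $m+1$. An allowed word of length $\ell$ then has probability at least $\delta^{\ell}$. In this section $O(\cdot)$ bounds an absolute value as $\varepsilon\downarrow0$, with constants depending only on $m$, $\delta$ and the window length $n$.

Put $\eta(t)=-t\log t$. On $(0,1]$, $|\eta'(t)|$ is at most the decreasing function $1+\log(1/t)$. Integrating gives $|\eta(s)-\eta(t)|\le d(2+\log(1/d))$ with $d=|s-t|$. Thus, for $s,t\in[0,1]$,
$$s-t=O(\varepsilon^2)\quad\Longrightarrow\quad\eta(s)-\eta(t)=O(\varepsilon^2\log\varepsilon).\tag{2.1}$$

### 2.1. A finite window

Fix $0\le k\le n$. Below, $w$ is a word of length $n$ and $v$ is a bit. For $u=w$ or $u=wv$, let $u^{(j)}$ be $u$ with the bit in position $j$ flipped, and set
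$$h(u)=\sum_j\bigl(p(u^{(j)})-p(u)\bigr),$$
where $j$ runs over all positions of $u$ except the first $k$. Then $h(w)=h(w0)+h(w1)$, and $0\le h(u)\le1$ when $u\notin\mathcal A$. Omitting all terms with $h(wv)=0$, define
$$f_n^k=\sum_{w\in\mathcal A,\ wv\notin\mathcal A}h(wv),\tag{2.2}$$
$$\begin{aligned}g_n^k=f_n^k&-\sum_{wv\in\mathcal A}h(wv)\log p(v|w)-\sum_{w\in\mathcal A,\ wv\notin\mathcal A}h(wv)\log\frac{h(wv)}{p(w)}\\&-\sum_{w\notin\mathcal A,\ v}h(wv)\log\frac{h(wv)}{h(w)}.\end{aligned}\tag{2.3}$$
These are the coefficients (2.8) and (2.9) of [4]. There the first term of (2.3) is written as $\sum_{wv\in\mathcal A}(h(w)p(v|w)-h(wv))$, which equals $f_n^k$ because $h(w)=h(w0)+h(w1)$.

**Lemma 2.1.** *For $0\le k\le n$,*
$$H(Z_0\mid X_{-n}^{-n+k-1},Z_{-n+k}^{-1})=H(X_0\mid X_{-n}^{-1})+f_n^k\,\varepsilon\log(1/\varepsilon)+g_n^k\,\varepsilon+O(\varepsilon^2\log\varepsilon).$$

*Proof.* Let $p_\varepsilon(u)$ be the probability that $(X_{-n}^{-n+k-1},Z_{-n+k}^0)$ begins with $u$. Two or more errors occur with probability $O(\varepsilon^2)$, so
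$$p_\varepsilon(u)=p(u)+\varepsilon h(u)+O(\varepsilon^2).$$
Put $\phi(u)=1+\log p(u)$ for $u\in\mathcal A$, and $\phi(u)=\log(\varepsilon h(u))$ for $u\notin\mathcal A$. By Taylor's formula in the first case and (2.1) in the second,
$$\eta(p_\varepsilon(u))=\eta(p(u))-\varepsilon h(u)\phi(u)+O(\varepsilon^2\log\varepsilon).$$
The entropy in question is $\sum_{w,v}\eta(p_\varepsilon(wv))-\sum_w\eta(p_\varepsilon(w))$, and therefore equals
$$H(X_0\mid X_{-n}^{-1})+\varepsilon\sum_{w,v}h(wv)\bigl(\phi(w)-\phi(wv)\bigr)+O(\varepsilon^2\log\varepsilon).$$
Now substitute
$$\phi(w)-\phi(wv)=\begin{cases}-\log p(v|w),&wv\in\mathcal A,\\ \log(1/\varepsilon)+1-\log\bigl(h(wv)/p(w)\bigr),&w\in\mathcal A,\ wv\notin\mathcal A,\\ -\log\bigl(h(wv)/h(w)\bigr),&w\notin\mathcal A.\end{cases}\qquad\square$$

### 2.2. From a window to the entropy rate

Divide the times $-3m,\dots,-1$ into three blocks of length $m$, and put
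$$U=X_{-3m}^{-2m-1},\qquad V=X_{-m}^{-1},\qquad W=Z_{-3m}^{-1}.$$

**Lemma 2.2.** $I(U;V\mid W)=O(\varepsilon^2\log\varepsilon)$.

*Proof.* We may assume $m\ge1$. Consider the two laws
$$\mu(x,y,z)=\Pr(U=x,V=y,W=z),$$
$$\nu(x,y,z)=\frac{\Pr(U=x,W=z)\,\Pr(V=y,W=z)}{\Pr(W=z)}.$$
Since $I(U;V\mid W)=H(\nu)-H(\mu)$, it suffices by (2.1) to show that $\mu-\nu=O(\varepsilon^2)$.

Fix $z=abc$, where $a,b,c$ have length $m$. As a matrix in $(x,y)$, the difference $\mu-\nu$ has zero row and column sums. Its row $a$ and column $c$ are thus signed sums of the other entries, so we need only consider $x\ne a$ and $y\ne c$. Then $\mu(x,y,z)=O(\varepsilon^2)$, since two errors are required. For $\nu$ there are two cases.

If $z$ is allowed, the denominator of $\nu$ is at least $(\delta(1-\varepsilon))^{3m}$, and each factor of the numerator is $O(\varepsilon)$.

If $z$ is not allowed, then neither is one of its subwords of length $m+1$. This subword lies within $ab$ or within $bc$. In the first case, the event $\{V=y,W=z\}$ requires an error in the first two blocks and another in the third. Hence $\nu(x,y,z)\le\Pr(V=y,W=z)=O(\varepsilon^2)$. The second case is symmetric. $\square$

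**Theorem 2.3** ([4, Theorem 2.4 and Remark 2.6]). *For a stationary binary Markov chain $X$ of order $m$,*
$$H(Z)=H(X)+f(X)\,\varepsilon\log(1/\varepsilon)+g(X)\,\varepsilon+O(\varepsilon^2\log\varepsilon),$$
*where $f(X)=f_{2m}^0=f_{2m}^m$ and $g(X)=g_{3m}^0=g_{3m}^m$. The implied constant depends only on $m$ and $\delta$.*

*Proof.* Given $U$, the outputs before time $-2m$ are independent of $Z_{-2m}^0$. Since conditioning reduces entropy, this yields the Birch bounds [1]:
$$H(Z_0\mid U,Z_{-2m}^{-1})=H(Z_0\mid U,W)\le H(Z)\le H(Z_0\mid W).$$
Their difference is $I(U;Z_0\mid W)$. This is at most $I(U;V\mid W)$, because $Z_0$ is independent of $(U,W)$ given $V$. By Lemma 2.2, both bounds are within $O(\varepsilon^2\log\varepsilon)$ of $H(Z)$. In particular,
$$H(Z_0\mid Z_{-3m}^{-1})=H(Z)+O(\varepsilon^2\log\varepsilon).\tag{2.4}$$
Apply Lemma 2.1 with $n=3m$, once with $k=0$ and once with $k=m$. This gives two expansions of $H(Z)$ of the stated form, with coefficients $f_{3m}^k$ and $g_{3m}^k$. The coefficients of such an expansion are unique, so the two agree.

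It remains to replace $3m$ by $2m$ in $f$. Let $n\ge2m$ and $k\le m$. By (2.2), $f_n^k$ is the sum over $-n+k\le j\le0$ of the probability that, after $X_j$ is flipped, the first nonallowed $(m+1)$-block of $X_{-n}^0$ ends at time $0$. Only $-m\le j\le0$ contribute. By stationarity, the $j$th term is the probability that, after $X_0$ is flipped, the first nonallowed $(m+1)$-block of $X$ ends at time $-j$. Summing over $j$ gives
$$f_n^k=\Pr(\text{flipping }X_0\text{ creates a nonallowed word}),\tag{2.5}$$
which depends on neither $n$ nor $k$. $\square$

## 3. The capacity at low noise

Let $\mathcal S$ be an irreducible finite type constraint of order $m$. Form the graph with vertex set $\mathcal S_m$ in which each word of $\mathcal S_{m+1}$ is an edge from its prefix to its suffix. This graph is strongly connected. Let $\lambda$ be the Perron eigenvalue of its adjacency matrix, and $\xi$ a positive right eigenvector.

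The *maximal entropy chain* $X^*$ is the stationary chain of order $m$ that follows an edge from $s$ to $s'$ with probability $\xi(s')/(\lambda\xi(s))$. It satisfies $\mathcal A(X^*)=\mathcal S$ and $H(X^*)=\log\lambda=C(\mathcal S)$; see [11, 13]. We denote its output by $Z^*$.

Fix $n\ge m$, and let $Q$ be the law of $n+1$ consecutive symbols of $X^*$. Call a signed measure $R$ on $\mathcal S_{n+1}$ *stationary* if its marginals on the first $n$ and the last $n$ symbols coincide, and write $R(w)$ for this marginal. Every stationary law $P$ on $\mathcal S_{n+1}$ satisfies
$$-\sum_{wv\in\mathcal S_{n+1}}P(wv)\log Q(v|w)=\log\lambda,\tag{3.1}$$
because the terms $\log\xi(s)$ and $\log\xi(s')$ have the same mean under $P$.

For any law $P$ of $X_{-n}^0$ on $\mathcal S_{n+1}$, let $P_\varepsilon$ be the law of $Z_{-n}^0$, and put
$$F_n(P)=H(Z_0\mid Z_{-n}^{-1}).$$

**Lemma 3.1.** *For every stationary law $P$ on $\mathcal S_{n+1}$,*
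$$F_n(P)\le F_n(Q)+O(\varepsilon^2\log^2\varepsilon),$$
*with a constant depending only on $\mathcal S$ and $n$.*

*Proof.* All constants below depend only on $\mathcal S$ and $n$. Let
$$D=\sum_{wv\in\{0,1\}^{n+1}}P_\varepsilon(wv)\log\frac{P_\varepsilon(wv)}{P_\varepsilon(w)\,Q_\varepsilon(v|w)},$$
and for $x\in\mathcal S_{n+1}$ let
$$\psi(x)=\mathbb E\bigl[-\log Q_\varepsilon(Z_0\mid Z_{-n}^{-1})\bigm|X_{-n}^0=x\bigr].$$
Then $F_n(P)=\sum_xP(x)\psi(x)-D$ and $F_n(Q)=\sum_xQ(x)\psi(x)$.

For $wv\in\mathcal S_{n+1}$ we have $Q_\varepsilon(v|w)=Q(v|w)+O(\varepsilon)$, with $Q(v|w)>0$. For all $wv$ and $\varepsilon\le1/2$ we have $Q_\varepsilon(v|w)\ge Q_\varepsilon(wv)\ge\varepsilon^{n+1}$. Since an error occurs with probability $O(\varepsilon)$, it follows that
$$\psi(wv)=-\log Q(v|w)+O(\varepsilon\log\varepsilon).$$
By (3.1), the main term has the same mean under $P$ and $Q$. Hence
$$F_n(P)-F_n(Q)\le K_1\,\varepsilon\log(1/\varepsilon)\,\|P-Q\|_1-D.\tag{3.2}$$

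Next we bound $\|P-Q\|_1$ in terms of $D$. Consider the linear map
$$(TR)(wv)=R(wv)-R(w)Q(v|w),\qquad wv\in\mathcal S_{n+1}.$$
It is injective on stationary signed measures of total mass zero. Indeed, if $TR=0$, the marginal $R(w)$ is an invariant vector for the irreducible transition matrix of $X^*$ on $\mathcal S_n$. It is therefore a multiple of the stationary distribution. Having total mass zero, it vanishes, and so does $R$.

As the dimension is finite and $TQ=0$, we get $\|P-Q\|_1\le K_2\|TP\|_1$. Also $P_\varepsilon=P+O(\varepsilon)$, so Pinsker's inequality gives
$$\|TP\|_1\le\sum_{wv\in\mathcal S_{n+1}}\bigl|P_\varepsilon(wv)-P_\varepsilon(w)Q_\varepsilon(v|w)\bigr|+O(\varepsilon)\le\sqrt{2D}+O(\varepsilon).$$
Substituting in (3.2) and completing the square in $\sqrt D$,
$$\begin{aligned}F_n(P)-F_n(Q)&\le K\varepsilon\log(1/\varepsilon)\bigl(\sqrt D+\varepsilon\bigr)-D\\&\le\tfrac14K^2\varepsilon^2\log^2\varepsilon+K\varepsilon^2\log(1/\varepsilon).\qquad\square\end{aligned}$$

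Let $\mathcal H_n(\mathcal S,\varepsilon)$ be the maximum of $F_n$ over stationary laws on $\mathcal S_{n+1}$. Let $\mathcal M_r(\mathcal S,\varepsilon)$ be the supremum of $H(Z)$ over stationary irreducible Markov inputs of order $r$ with $\mathcal A(X)\subseteq\mathcal S$; this is $h_r(\mathcal S,\varepsilon)$ in [4].

**Theorem 3.2** ([4, Theorem 3.2]). *For $n\ge3m$ and $r\ge m$, each of $\mathcal H_n(\mathcal S,\varepsilon)$, $\mathcal M_r(\mathcal S,\varepsilon)$ and $C(\mathcal S,\varepsilon)+H(\varepsilon)$ equals*
$$C(\mathcal S)+f(X^*)\,\varepsilon\log(1/\varepsilon)+g(X^*)\,\varepsilon+O(\varepsilon^2\log^2\varepsilon).$$
*The implied constant depends only on $\mathcal S$.*

*Proof.* We start from the standard inequalities
$$H(Z^*)\le\mathcal M_r(\mathcal S,\varepsilon)\le C(\mathcal S,\varepsilon)+H(\varepsilon)\le\mathcal H_n(\mathcal S,\varepsilon)\le\mathcal H_{3m}(\mathcal S,\varepsilon).\tag{3.3}$$
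The first two follow from the definitions, and the last holds because conditioning reduces entropy.

For the third, take a maximizing input in (1.1), and let $\bar P_N$ be the average of the laws of its $N-n$ windows of length $n+1$. Conditional entropy is concave in the joint law, so $F_n$ is concave, and
$$H(Z_1^N)\le n\log2+\sum_{i=n+1}^NH(Z_i\mid Z_{i-n}^{i-1})\le n\log2+(N-n)F_n(\bar P_N).$$
The two marginals of $\bar P_N$ differ by at most $1/(N-n)$ in each entry, so every limit point of $\bar P_N$ is stationary. Continuity of $F_n$ now gives the third inequality.

By Lemma 3.1 with window length $3m$, and by (2.4) for $X^*$,
$$\mathcal H_{3m}(\mathcal S,\varepsilon)\le H(Z^*)+O(\varepsilon^2\log^2\varepsilon).$$
Thus every term of (3.3) is within $O(\varepsilon^2\log^2\varepsilon)$ of $H(Z^*)$, and Theorem 2.3 completes the proof. $\square$

**Corollary 3.3** ([4, Corollary 3.3]). *For every irreducible finite type constraint $\mathcal S$,*
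$$C(\mathcal S,\varepsilon)=C(\mathcal S)+\bigl(f(X^*)-1\bigr)\varepsilon\log(1/\varepsilon)+\bigl(g(X^*)-1\bigr)\varepsilon+O(\varepsilon^2\log^2\varepsilon).$$
*The same expansion holds for $\mathcal M_r(\mathcal S,\varepsilon)-H(\varepsilon)$ whenever $r\ge m$.*

*Proof.* Subtract $H(\varepsilon)=\varepsilon\log(1/\varepsilon)+\varepsilon+O(\varepsilon^2)$ in Theorem 3.2. $\square$

## 4. Run-length-limited inputs

By (2.5), the coefficient of $\varepsilon\log(1/\varepsilon)$ in Corollary 3.3 is minus the probability that flipping one bit of $X^*$ preserves the constraint. We illustrate this with the $(d,k)$ constraints, in which consecutive ones are separated by at least $d$ zeros and no run of zeros is longer than $k$.

**Example 4.1.** Suppose $1\le d\le k\le2d$. Flipping a one produces a run of at least $2d+1>k$ zeros. Flipping a zero splits a run into two of total length at most $2d-1$, so one of them is shorter than $d$. Hence $f(X^*)=1$ and $C(\mathcal S,\varepsilon)=C(\mathcal S)+O(\varepsilon)$, as first shown in [8].

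**Example 4.2.** For the $(1,\infty)$ constraint, let $X$ be the first-order chain that moves from $0$ to $1$ with probability $\theta\in(0,1)$. A flip preserves the constraint exactly when both neighboring bits are zero. Therefore
$$f(X)=1-p(000)-p(010)=1-\frac{(1-\theta)^2+\theta}{1+\theta}=\frac{\theta(2-\theta)}{1+\theta},$$
which is the coefficient found in [12]. The maximal entropy chain has $\theta=\lambda^{-2}$ with $\lambda=(1+\sqrt5)/2$, and so $f(X^*)=1/\sqrt5$.

## References

[1] Birch, J. J. (1962). Approximations for the entropy for functions of Markov chains. *Ann. Math. Statist.* **33** 930–938.

[2] Blackwell, D. (1957). The entropy of functions of finite-state Markov chains. In *Trans. First Prague Conf. Information Theory, Statistical Decision Functions, Random Processes* 13–20.

[3] Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.

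[4] Han, G. and Marcus, B. (2009). Asymptotics of input-constrained binary symmetric channel capacity. *Ann. Appl. Probab.* **19** 1063–1091. arXiv:0803.3360.

[5] Han, G. and Marcus, B. (2010). Asymptotics of entropy rate in special families of hidden Markov chains. *IEEE Trans. Inform. Theory* **56**. arXiv:0810.2144.

[6] Han, G. and Marcus, B. (2012). Concavity of the mutual information rate for input-restricted memoryless channels at high SNR. *IEEE Trans. Inform. Theory* **58**. arXiv:1007.4604.

[7] Jacquet, P., Seroussi, G. and Szpankowski, W. (2008). On the entropy of a hidden Markov process. *Theoret. Comput. Sci.* **395** 203–219.

[8] Jacquet, P., Seroussi, G. and Szpankowski, W. (2007). Noisy constrained capacity. In *Proc. IEEE International Symposium on Information Theory*.

[9] Jacquet, P. and Szpankowski, W. (2010). Noisy constrained capacity for BSC channels. *IEEE Trans. Inform. Theory* **56**.

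[10] Kanoria, Y. and Montanari, A. (2010). On the deletion channel with small deletion probability. In *Proc. IEEE International Symposium on Information Theory*.

[11] Lind, D. and Marcus, B. (1995). *An Introduction to Symbolic Dynamics and Coding*. Cambridge Univ. Press.

[12] Ordentlich, E. and Weissman, T. (2004). New bounds on the entropy rate of hidden Markov processes. In *Proc. IEEE Information Theory Workshop* 117–122.

[13] Parry, W. (1964). Intrinsic Markov chains. *Trans. Amer. Math. Soc.* **112** 55–66.

[14] Thangaraj, A. (2017). Dual capacity upper bounds for noisy runlength constrained channels. *IEEE Trans. Inform. Theory* **63**. arXiv:1609.00189.

[15] Vontobel, P. O. and Arnold, D. M. (2001). An upper bound on the capacity of channels with memory and constraint input. In *Proc. IEEE Information Theory Workshop*.
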